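# Counterexamples and Exact Conditions for the Decomposition and Continuity of Region of Attraction Boundaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a vector field that has a stable hyperbolic equilibrium point. A 1988 theorem of Chiang, Hirsch and Wu asserts that the boundary of its region of attraction is the union of the stable manifolds of the equilibrium points and periodic orbits in that boundary. The hypotheses are that these are hyperbolic, that their invariant manifolds are transverse, and that every boundary orbit converges to one of them. Fisher and Hiskens found a gap in the proof and obtained the conclusion under a stronger hypothesis. We show that the theorem itself is false in every dimension $n\ge3$, even when the region of attraction is bounded and its boundary contains just one equilibrium point and one periodic orbit. For $n\ge4$ it fails for polynomial vector fields, and the failure persists in two-parameter families. We then identify exactly what is missing from the hypotheses. For a bounded region of attraction, the decomposition holds if and only if no periodic orbit in the boundary has a homoclinic orbit, and if and only if the boundary varies continuously with the vector field. Decomposition and continuity remain equivalent for boundaries that contain hyperbolic chaotic sets, with no transversality assumption.

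## 1. Introduction

A power system survives a fault exactly when its state at the moment of clearing lies in the region of attraction (RoA) of the desired stable equilibrium point (SEP). Much of the theory used to decide this question starts from a theorem of Chiang, Hirsch and Wu [1, Theorem 4-2]; see the monograph [7]. Call an equilibrium point or a periodic orbit a *critical element*. The theorem states that, under three hypotheses on the RoA boundary, this boundary is the union of the stable manifolds of the critical elements it contains. Such a decomposition is what allows the boundary to be computed from its critical elements.

Fisher and Hiskens [2] disproved a lemma on which the proof in [1] depends. In [3] they recovered the decomposition under the stronger hypothesis that the nonwandering set in a whole neighborhood of the boundary is a finite union of critical elements. With further hypotheses on nearby parameter values they also proved that the boundary varies continuously, which justifies algorithms for computing the set of parameters at which a system recovers. Subsequent work [4, 5, 6] retains a finiteness hypothesis on the nonwandering set. The example in [2] refutes only the lemma. To our knowledge, it has remained open whether the original theorem is true.

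This work settles that question. The theorem is true in dimensions one and two and false in every higher dimension (Theorem 4.4 and Corollary 4.7). In dimensions four and higher it fails for polynomial vector fields (Theorem 4.5), so the failure does not depend on the use of flat functions. We then give a necessary and sufficient condition for the decomposition (Theorem 4.6). For a bounded RoA we show that decomposition and continuity, which are the two conclusions of [3], are equivalent properties (Theorems 4.8 and 4.9). These results involve the boundary of a single vector field, with no hypothesis on a neighborhood of it or on other parameter values.

The counterexamples exploit the fact that the hypotheses of [1] say nothing about boundary orbits that fail to converge in backward time. A tangency placed along such an orbit is invisible to the transversality hypothesis. The first construction combines the saddle–sink cell of Cherry [8] with a simple version of the wandering domains of Colli and Vargas [9] and Kiriki and Soma [10]. The positive results use Conley's theory [11] and Hayashi's connecting lemma [16, 17]. The link between attractors and continuity under perturbation goes back at least to Hurley [18].

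Section 2 fixes notation and records the standard results that are needed. Section 3 describes the mechanism in a planar example, and Section 4 states the results. The counterexamples are constructed in Sections 5 and 6, and the positive results are proved in Sections 7 and 8. Section 9 lists what remains open.

## 2. Notation and Definitions

Throughout, $M$ is $\mathbb R^n$ or a compact Riemannian manifold of dimension $n$, and $V$ is a complete $C^1$ vector field on $M$ with flow $\phi$. We fix a hyperbolic SEP $X^s$ and write $B=W^s(X^s)$ for its RoA. For a set $D$, let $\alpha(D)$ be the set of limits of sequences $\phi_{-t_k}(d_k)$ with $d_k\in D$ and $t_k\to\infty$.

For critical elements $X$ and $X'$, we write $X\to X'$ if $W^u(X)\cap W^s(X')$ contains an orbit other than $X$ and $X'$. Thus $X\to X$ means that $X$ has a homoclinic orbit. The connecting orbit is not required to lie in $\partial B$. Every hyperbolic critical element has an *isolating neighborhood*, that is, a compact neighborhood containing no other complete orbit.

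A nonempty compact invariant set $Q$ is *chain transitive* if, for every $\epsilon>0$, any two of its points are joined by a sequence $x_0,\dots,x_k\in Q$ with $d(\phi_{t_i}(x_i),x_{i+1})<\epsilon$ and $t_i\ge1$. When $\overline B$ is compact, let $\Lambda$ be the union of the chain transitive subsets of $\partial B$. This is the chain recurrent set of the flow restricted to $\partial B$, and it is compact. For a compact invariant set $H$, put $W^s(H)=\{x: d(\phi_t(x),H)\to0\text{ as }t\to\infty\}$. A hyperbolic set is allowed to contain hyperbolic equilibrium points as isolated points.

A compact invariant set is a *repeller* if it has a compact neighborhood that is left by every forward orbit outside the set. In that case, for every $\epsilon>0$, backward orbits that start near the set stay within $\epsilon$ of it, uniformly for all vector fields close enough to $V$ [11].

Vector fields carry the weak $C^1$ topology. For $V'$ near $V$, let $B(V')$ be the RoA of the continuation of $X^s$. Every compact subset of $B$ lies in $B(V')$ once $V'$ is close enough to $V$. We call $\partial B$ *continuous at $V$* if $\partial B(V')\to\partial B$ in the Hausdorff distance as $V'\to V$.

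We use three standard results.

**Inclination Lemma** [13]. Let $X$ be a hyperbolic critical element. Suppose a submanifold $\Delta$ has a point of transverse intersection with $W^s(X)$, and a submanifold $\Delta'$ meets $W^u(X)$ transversely at $q$. Then there are $x_k\in\Delta$ and $t_k\to\infty$ such that $\phi_{t_k}(x_k)\in\Delta'$ and $\phi_{t_k}(x_k)\to q$. Either submanifold may be an open set.

**Chain transitive sets** [11, 12]. The $\omega$-limit set of a bounded forward orbit is chain transitive, so $\partial B\subset W^s(\Lambda)$ when $\overline B$ is compact. A Hausdorff limit of chain transitive sets is chain transitive. If a chain transitive set properly contains a hyperbolic critical element $X$, then it meets $W^u(X)\setminus X$. The last statement is the Butler–McGehee lemma.

**Connecting Lemma** [16, 17]. Let $M$ be compact, let $z$ lie on no critical element, and let $\mathcal U$ be a $C^1$ neighborhood of $V$. There are $\rho,T>1$ such that the following holds for all small $\delta>0$. Suppose $x_1$ and $x_2$ lie outside the tube swept out by the $\delta$-ball about $z$ during the time interval $[0,T]$. Suppose also that the forward orbit of $x_1$ and the backward orbit of $x_2$ both meet the $(\delta/\rho)$-ball about $z$. Then some $V'\in\mathcal U$ agrees with $V$ outside the tube and has $x_2$ on the forward orbit of $x_1$.

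On $\mathbb R^n$ we apply this lemma only to orbit segments in a fixed ball, so it is enough to cut $V$ off outside that ball.

## 3. Motivating Example

**Example 3.1** (A basin that touches an invariant circle). Take a planar flow with a source at the origin and an attracting unit circle. Let the circle carry one saddle $X$ and one sink, and let $z=1-|x|$. In a small flow box on an arc between these two points, create a new SEP $X^s$ and a new saddle $Y$. Arrange that the orbits captured by $X^s$ are those entering the box with $\delta<z<\delta+r$, where $r>0$ is small and fixed.

For $\delta>0$, the RoA stays away from $X$. For $\delta<0$ close to zero, it spreads along both branches of $W^s(X)$. At $\delta=0$ it accumulates on the inner branch alone. Hence, at $\delta=0$, the boundary contains $X$ but not all of $W^s(X)$, and it jumps when $\delta$ decreases.

This does not contradict [1], because the orbit that enters the box at $z=0$ is a nontransverse connection from $X$ to $Y$. Suppose, however, that $X$ is a periodic orbit with a transverse homoclinic orbit $\Gamma$, and that the exceptional orbit has $\alpha$-limit set $X\cup\Gamma$. Then it still drags $X$ into $\partial B$, but it belongs to the unstable manifold of no critical element. Both of our counterexamples contain an orbit of this kind.

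## 4. Main Results

### 4.1. Failure of the Decomposition

The hypotheses of [1, Theorem 4-2] are the following.

**Assumption 4.1.** All critical elements contained in $\partial B$ are hyperbolic.

**Assumption 4.2.** If $X$ and $X'$ are critical elements in $\partial B$, possibly equal, then $W^u(X)$ and $W^s(X')$ are transverse.

**Assumption 4.3.** Each orbit in $\partial B$ converges to a critical element as $t\to\infty$.

Its conclusion is that
$$\partial B=\bigcup_{X\subset\partial B}W^s(X),\tag{4.1}$$
where the union is over the critical elements in $\partial B$. The companion result [1, Theorem 3-8] asserts that the unstable manifold of each of them meets $B$. Both assertions are false.

**Theorem 4.4.** *For every $n\ge3$ there is a compactly supported $C^\infty$ vector field on $\mathbb R^n$ with a SEP whose RoA $B$ is bounded and satisfies Assumptions 4.1–4.3, and for which the following hold.*

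1. *The boundary $\partial B$ contains exactly two critical elements, an equilibrium point $Y$ and a periodic orbit $X$.*
2. *The manifold $W^s(X)$ is two-dimensional, but only three of its orbits lie in $\partial B$. In particular, (4.1) fails.*
3. *The manifold $W^u(X)$ does not meet $B$.*

Since the support is compact, the example can be placed in a chart of any manifold of dimension at least three.

**Theorem 4.5.** *Let $n\ge4$. There is a smooth family $\{V_p\}$ of vector fields on $\mathbb R^n$, with $p$ in a closed square of $\mathbb R^2$, that has the following property. Every $C^3$-continuous family that is uniformly $C^3$-close to $\{V_p\}$ on the ball $|x|\le2$ has a member for which*

1. *some SEP has a bounded RoA $B$ satisfying Assumptions 4.1–4.3;*
2. *$\partial B$ contains exactly three critical elements;*
3. *one of them, $X$, satisfies $W^s(X)\not\subset\partial B$ and $W^u(X)\cap B=\emptyset$.*

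*In particular, there is a polynomial vector field with these three properties.*

A polynomial vector field $V$ need not be complete, but the rational vector field $V/(1+|V|^2)$ is complete and has the same orbits.

### 4.2. Exact Condition for the Decomposition

The next theorem requires neither that $B$ be bounded nor that the critical elements be finite in number.

**Theorem 4.6.** *Under Assumptions 4.1–4.3 the following are equivalent.*

1. *The decomposition (4.1) holds.*
2. *$W^u(X)\cap B\neq\emptyset$ for every critical element $X\subset\partial B$.*
3. *There is no infinite sequence $X_1\to X_2\to\cdots$ of critical elements in $\partial B$, repetitions being allowed.*

The argument that 3 implies 1 is the one intended in [1] and carried out in [3]. The new point is that condition 3 is necessary.

**Corollary 4.7.** *Assumptions 4.1–4.3 imply (4.1) for all vector fields in dimension $n$ if and only if $n\le2$.*

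If $\partial B$ contains no periodic orbits, then the dimension of the unstable manifold drops along every connection, so condition 3 holds. The version of the theorem in [1] that involves only equilibrium points is therefore unaffected.

### 4.3. Equivalence of Decomposition and Continuity

The following result does not use Assumption 4.2 or 4.3. It permits nontransverse connections, infinitely many periodic orbits and fractal boundaries.

**Theorem 4.8.** *Suppose $\overline B$ is compact and $\Lambda$ is a hyperbolic set. Then the following are equivalent.*

1. *$\partial B=W^s(\Lambda)$.*
2. *$\overline B$ is a repeller.*
3. *$\partial B$ is continuous at $V$.*

Assumptions 4.1–4.3 do not make $\Lambda$ hyperbolic. They nevertheless lead to the same equivalence.

**Theorem 4.9.** *Suppose $\overline B$ is compact and Assumptions 4.1–4.3 hold. Then the following are equivalent.*

1. *The decomposition (4.1) holds.*
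2. *No periodic orbit in $\partial B$ has a homoclinic orbit.*
3. *$\partial B$ is continuous at $V$.*

*When they hold, $\partial B$ contains finitely many critical elements and $\overline B$ is a repeller.*

In particular, the RoA boundaries in Theorems 4.4 and 4.5 are discontinuous. A standard semicontinuity argument, as in [18, 19], shows that this behavior is not generic. No Morse–Smale hypothesis is needed.

**Corollary 4.10.** *Let $M$ be compact. For a $C^1$-generic vector field $V$ and each of its SEPs, $\partial B$ is continuous at $V$ and equals $W^s(\Lambda)$.*

**Remark 4.11.** Let a vector field $V_p$ and a post-disturbance state $y_p$ depend continuously on a parameter $p$. Let $p^*$ lie in the boundary of the open recovery set $\{p:y_p\in B(V_p)\}$. If $\overline{B(V_{p^*})}$ is a repeller, then $B(V_p)$ lies in an arbitrarily small neighborhood of it for $p$ near $p^*$. Hence $y_{p^*}\in\partial B(V_{p^*})$. In the setting of Theorem 4.9, $y_{p^*}$ then lies in the stable manifold of a critical element of the boundary. These are the properties of boundary parameter values and controlling critical elements obtained in [3], here under hypotheses on $V_{p^*}$ alone.

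## 5. Proof of Theorem 4.4

We first describe a cell that captures a prescribed ball of orbits. We then construct a ball whose backward images shrink onto a set made of three orbits.

**Lemma 5.1.** *There is a smooth vector field on $\mathbb R^{n-1}\times\mathbb R$, with coordinates $(v,s)$, that equals $\partial_s$ outside a compact subset of $\{0<s<1\}$ and has the following properties.*

1. *Its only equilibrium points are a SEP $X^s$ and a hyperbolic saddle $Y$ with $\dim W^u(Y)=1$.*
2. *$W^s(Y)\cap\{s\ge0\}$ is a compact disk, and its boundary is the boundary of a round ball $D\subset\{s=0\}$. This disk and $D$ enclose a compact region $K$, and $K\setminus W^s(Y)\subset W^s(X^s)$.*
3. *Every point of $K\setminus(\{X^s\}\cup W^u(Y))$ leaves $K$ through $D$ in backward time.*

*The second property persists under $C^3$-small perturbations, with $D$ replaced by a ball whose boundary is $C^2$-close to $\partial D$.*

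*Proof.* Take
$$\dot v=-\gamma(|v|^2,s)\,v,\qquad \dot s=1-\beta(|v|^2,s),$$
where $\beta,\gamma\ge0$ are smooth and compactly supported in $\{0<s<1\}$. Require that $\gamma>0$ wherever $\beta\ge1/2$, and that $1-\beta(0,\cdot)$ have exactly two zeros, both simple. These zeros give $X^s$ and $Y$, in that order along the axis $v=0$.

The function $|v|$ is nonincreasing, so it is constant on the limit set of any bounded half-orbit. If this constant were positive, then $\gamma=0$ and $\dot s>1/2$ on the limit set, which is impossible. Hence every bounded forward orbit converges to $X^s$ or $Y$, and every backward orbit off the axis is unbounded. In particular, the orbits of $W^s(Y)\setminus\{Y\}$ all cross $s=0$. By rotational symmetry they do so along a round sphere. The region $K$ is forward invariant, and all three properties follow.

Compact pieces of $W^s(Y)$ vary continuously in $C^2$ under perturbation, so $D$ and $K$ have continuations. The local stable manifold of $Y$ cuts a small neighborhood $U$ of $Y$ into two halves. Orbits in the open half contained in $K$ leave $U$ near the branch of $W^u(Y)$ that converges to $X^s$, and so they converge to $X^s$. Every point of $K$ reaches the interior of $U$ or a small neighborhood of $X^s$ in bounded time. Both facts persist, which proves the last claim. ∎

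After rescaling, this cell can be inserted into any flow box. Suppose that backward orbits of $D$ never return to the box. An orbit can enter $K$ only through $D$, and therefore
$$\overline B=K\cup\bigcup_{t\ge0}\phi_{-t}(D)\cup\alpha(D),\qquad \partial B=W^s(Y)\cup\alpha(D).\tag{5.1}$$

For the rest of the paper, let
$$(a_0,a_1,a_2,\dots)=(1,0,1,0,0,1,0,0,0,1,\dots),$$
where successive blocks of zeros have lengths $1,2,3,\dots$.

We now define a planar map $f$, which will be the return map for the reversed flow. Inside $\Sigma=[-1,2]^2$ take the disjoint rectangles
$$H_0=[-1,2]\times[-\tfrac1{12},\tfrac5{12}],\qquad H_1=[-1,2]\times[\tfrac{11}{12},\tfrac{17}{12}],$$
$$H_2=\{(x,\tfrac23+v):|x|,|v|\le\tfrac1{10}\}.$$
On $H_i$ with $i=0,1$, put
$$f(x,y)=\big(i+x/32,\;4(y-i)\big).$$
This is an affine horseshoe. The origin $o$ is a hyperbolic fixed point. The point $(0,1)$ is a transverse homoclinic point of $o$, and its itinerary contains a single $1$.

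For $k\ge20$ define
$$w_k=\frac1{10k^2},\qquad I_k=\Big[\frac1k-w_k,\frac1k+w_k\Big],\qquad \epsilon_k=2\cdot32^{1-k},$$
$$y_*=\sum_{i\ge0}a_i4^{-i},\qquad y_k=\sum_{i<k}a_i4^{-i}+4^{-2k}\Big(\frac23+\frac1{k+1}\Big).$$
Let $\psi$ be a smooth bump function, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$, and set
$$g(v)=\sum_{k\ge20}(y_k-y_*)\,\psi\Big(\frac{v-1/k}{w_k}\Big).$$
The terms have disjoint supports, and $|y_k-y_*|\le2\cdot4^{-k}$, while $1/w_k$ grows polynomially. Hence $g$ is $C^\infty$ and $g(0)=0$. On $H_2$ put
$$f(x,\tfrac23+v)=\big(\tfrac12+v,\;y_*+g(v)-x\big).$$
The three pieces of $f$ are orientation-preserving embeddings with disjoint images in $\Sigma$.

Let $c=(0,2/3)$. Its backward orbit $(0,4^{-j}\cdot\frac23)$ converges to $o$. Its image $(1/2,y_*)$ has forward itinerary $(a_i)$, so its forward orbit does not converge. Finally, let
$$E_k=[-\epsilon_k,\epsilon_k]\times(\tfrac23+I_k)\subset H_2.$$

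**Lemma 5.2.** *For $k\ge20$ we have $f^{2k+1}(E_k)\subset E_{k+1}$, and the intermediate images lie in $H_0\cup H_1$. The set of limit points of the sets $f^j(E_{20})$ as $j\to\infty$ consists of $o$, the orbit of $(0,1)$ and the orbit of $c$. The orbit of each point of $E_{20}$ accumulates on this entire set.*

*Proof.* Consider a point of $\Sigma$ at height $\sum_{i<k}a_i4^{-i}+4^{-2k}y'$, where $0\le y'\le4/3$. It visits $H_{a_0},\dots,H_{a_{k-1}}$ and then visits $H_0$ a further $k$ times. After these $2k$ steps it has height $y'$, and its first coordinate has modulus at most $2\cdot32^{-k}=\epsilon_{k+1}$.

Since $g=y_k-y_*$ on $I_k$,
$$f(E_k)=(\tfrac12+I_k)\times[y_k-\epsilon_k,y_k+\epsilon_k].$$
For points of this rectangle,
$$\Big|y'-\frac23-\frac1{k+1}\Big|\le16^k\epsilon_k=64\cdot2^{-k}\le w_{k+1}.$$
This proves the first assertion.

Now let $z$ be a limit of points $f^{j_k}(z_k)$, with $z_k\in E_k$, $0\le j_k\le2k$ and $k\to\infty$ along a subsequence. Note that $z_k\to c$. If $j_k$ is bounded, then $z$ is on the forward orbit of $c$. If $2k-j_k$ is bounded, then $z$ is on the backward orbit of $c$.

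In the remaining case we may assume that both quantities tend to infinity. The full orbit of $z$ then lies in $H_0\cup H_1$. Each finite block of its itinerary occurs arbitrarily far from the beginning of words $a_0\cdots a_{k-1}0^k$. The gaps between successive ones in $(a_i)$ tend to infinity, so this itinerary contains at most one $1$. Thus $z=o$ or $z$ is on the orbit of $(0,1)$.

Conversely, every orbit from $E_{20}$ accumulates on $c$. It therefore accumulates on the closure of the orbit of $c$, which contains $o$ and the orbit of $(0,1)$. ∎

*Proof of Theorem 4.4.* We realize $f$ as a return map, reverse time and insert the cell. A perturbation away from $\overline B$ then supplies transversality.

If $n>3$, replace $\Sigma$, $H_i$ and $E_k$ by their products with $[-1,1]^{n-3}$, and let $f$ halve the additional coordinates. Lemma 5.2 remains true. Embed the slab $\Sigma\times[0,1]$ in $\mathbb R^n$ and give it the vertical unit vector field. Join $H_i\times\{1\}$ to $f(H_i)\times\{0\}$ by three disjoint flow boxes outside the slab, with transition maps $f|_{H_i}$. This is possible because $n\ge3$ and the three maps preserve orientation. Extend the result to a compactly supported smooth vector field $Z$.

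Let $X$, $\Gamma$ and $\tau$ be the orbits through $o$, $(0,1)$ and $c$, and put $Q=X\cup\Gamma\cup\tau$. Let $V_0$ be $-Z$ with a cell inserted in $E_{20}\times(\frac14,\frac12]$, with entrance ball $D\subset E_{20}\times\{\frac12\}$. By Lemma 5.2, backward orbits of $D$ never return to this box and $Q$ misses it. Moreover, $\alpha(D)=Q$, and every point of $D$ has $\alpha$-limit set $Q$. By (5.1), $B$ is bounded and
$$\partial B=W^s(Y)\cup X\cup\Gamma\cup\tau.$$

Under $V_0$, the orbits $\Gamma$ and $\tau$ converge to $X$ in forward time. Thus Assumptions 4.1 and 4.3 hold, and $X$ and $Y$ are the only critical elements in $\partial B$. The manifold $W^s(X)$ is two-dimensional and meets $\partial B$ exactly in $Q$.

Next consider backward limits in $\overline B$. By Lemma 5.1, a point of $\overline B\setminus Q$ either has $\alpha$-limit set $Q$, or is $X^s$ or $Y$, or lies on the orbit from $Y$ to $X^s$. The $\alpha$-limit set of $\tau$ is $X\cup\Gamma$. It follows that $W^u(X)\cap B=\emptyset$. It also follows that $\Gamma$ is the only orbit in $\overline B$ connecting critical elements of $\partial B$, and along $\Gamma$ the intersection is transverse.

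It remains to treat connections outside $\overline B$. Let $\mathcal X$ be the space of vector fields $V_0+U$, where $U$ is smooth, is supported in a fixed large ball and vanishes to infinite order on $\overline B$. This is a Baire space in the $C^\infty$ topology. All its members have the same RoA $B$, and they have the same flow and linearized flow on $\overline B$. Everything proved so far therefore holds for each of them.

Fix $X_1,X_2\in\{X,Y\}$ and $j\in\mathbb N$. Transversality of the compact pieces $\phi_j(W^u_{\rm loc}(X_1))$ and $\phi_{-j}(W^s_{\rm loc}(X_2))$ is an open condition in $\mathcal X$. It is also dense. Indeed, the points at which it fails form a compact set disjoint from the invariant set $\overline B$. The perturbations that remove such points in the proof of the Kupka–Smale theorem [13, Chapter 3] can be supported in small flow boxes on their orbits, and hence away from $\overline B$. A residual subset of $\mathcal X$ therefore satisfies Assumption 4.2, and any of its members proves the theorem. ∎

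## 6. Proof of Theorem 4.5

The proof follows Example 3.1, with the circle replaced by a sphere that carries a horseshoe. One parameter makes the entrance ball tangent to the sphere. The other places the point of tangency on a prescribed unstable leaf.

**Step 1: the flow on the sphere.** Smale's horseshoe map [20] sends a two-dimensional disk into its interior. Its chain recurrent set consists of an attracting fixed point and a hyperbolic set conjugate to the full shift on two symbols. Suspend this map, reverse time, and multiply by a linear expansion in $n-4$ further directions. Embed the resulting solid torus in $S^{n-1}$ and extend the vector field.

We obtain a smooth vector field $A$ on $S^{n-1}$, and a compact region $P$ with smooth boundary along which $A$ points strictly outward. The chain recurrent set in $P$ consists of a repelling periodic orbit and a suspended horseshoe $H$. The weak unstable manifolds of points of $H$ are hypersurfaces, and each of them crosses $\partial P$.

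Let $X\subset H$ be the periodic orbit whose itinerary is identically $0$. Let $\Gamma$ be the homoclinic orbit whose itinerary contains a single $1$. Let $L$ be the weak unstable manifold of a point of $H$ whose itinerary, read backward in time, is $(a_i)$. Every point of $L$ has $\alpha$-limit set $X\cup\Gamma$.

Choose coordinates $u=(u_1,\dots,u_{n-2})$ on $\partial P$, centered at a point of $L$, in which a piece of $L\cap\partial P$ is $\{u_1=0\}$. By structural stability of hyperbolic sets [14, 20], this description persists under $C^1$-small perturbations of $A$, and that piece of $L$ varies continuously in $C^1$.

**Step 2: the family.** On $\mathbb R^n\setminus\{0\}$ use the coordinates $\theta=x/|x|$ and $z=1-|x|$. Choose a smooth complete vector field $Z$ such that
$$\dot\theta=A(\theta),\qquad\dot z=-\kappa z\qquad\text{for }|z|\le\tfrac12.$$
Require also that $Z(x)=x$ near the origin and that the radial velocity be positive for $0<|x|<1$. Let $\ell=1+\operatorname{Lip}(A)$, computed with the Euclidean distance. Take $\kappa\ge8\ell$ so large that the unit sphere is 3-normally hyperbolic.

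The set
$$T=(S^{n-1}\setminus\operatorname{int}P)\times\{|z|\le\tfrac12\}$$
is a trapping region, and the vector field points strictly inward along each of its faces. Fix a small $r>0$. For $p=(p_1,p_2)$ in a small square centered at zero, let $V_p$ be $Z$ with a cell inserted just inside $T$. Its entrance ball lies in the face $\partial P\times\{|z|<\frac12\}$. In the coordinates $(u,z)$, this ball has radius $r$ and center $(p_1,0,\dots,0,r+p_2)$, so its lowest point is $(p_1,0,\dots,0,p_2)$. The support of $V_p-Z$ lies in the interior of $T$.

**Step 3: the choice of parameter.** Let $\{V_p'\}$ be a nearby family, and put $Z_p'=Z+V_p'-V_p$. This vector field is $C^3$-close to $Z$ on the ball $|x|\le2$ and agrees with $V_p'$ outside $\operatorname{int}T$.

By persistence of normally hyperbolic manifolds [15, Theorem 4.1], $Z'_p$ has an invariant sphere $N_p=\{z=h_p(\theta)\}$. Here $h_p$ is $C^2$-small and depends continuously on $p$. The flow on $N_p$ is $C^1$-close to that of $A$, so $H$, $X$, $\Gamma$ and $L$ have continuations in $N_p$. Put $\zeta=z-h_p(\theta)$.

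By Lemma 5.1, the entrance ball $D_p$ of $V_p'$ is uniformly convex in the coordinates $(u,\zeta)$. Hence $\zeta$ has a unique minimum point $y_p$ on $D_p$. This point depends continuously on $p$, and for some $c>0$,
$$\zeta(d)-\zeta(y_p)\ge c\,|d-y_p|^2\qquad(d\in D_p).\tag{6.1}$$

Write the continuation of the chosen piece of $L\cap\partial P$ as $u_1=g_p(u_2,\dots,u_{n-2})$. Define
$$\Phi(p)=\big((u_1-g_p)(y_p),\ \zeta(y_p)\big).$$
This map is continuous and uniformly close to the identity. Brouwer's theorem, applied to $p\mapsto p-\Phi(p)$, gives a zero of $\Phi$.

Fix this parameter and drop it from the notation. Then $D\subset\{\zeta\ge0\}$, and $D$ meets $N$ only at the point $y$, which lies on $L$. Backward orbits of $D$ never enter $\operatorname{int}T$, so they are orbits of $Z'$. They remain in the compact ball bounded by $N$. Thus (5.1) applies and $B$ is bounded.

Let $O$ be the continuation of the source. Every $Z'$-orbit strictly inside $N$, other than $O$, converges to $O$ in backward time and to $N$ in forward time. Hence $\alpha(D)$ contains $O$. It also contains $\alpha(y)=X\cup\Gamma$.

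**Step 4: the inclusion $\alpha(D)\subset\{O\}\cup W^s(X)$.** For $|\zeta|\le1/4$, the equations of $Z'$ have the form
$$\dot\theta=F(\theta,\zeta),\qquad\dot\zeta=G(\theta,\zeta),$$
where $F$ is $\ell$-Lipschitz in each variable, $G(\theta,0)=0$ and $\partial_\zeta G\le-\kappa/2$.

Let $x\in\alpha(D)\setminus\{O\}$. The set $\alpha(D)$ is invariant and misses $\operatorname{int}T$. After flowing forward, we may therefore assume $0\le\zeta(x)<1/4$. Write $x=\lim\phi_{-t_k}(d_k)$ with $d_k\in D$ and $t_k\to\infty$.

For $0\le t\le t_k$, let $(\theta_k(t),\zeta_k(t))=\phi_{t-t_k}(d_k)$. For large $k$ we have $0\le\zeta_k(t)\le e^{-\kappa t/2}$. By (6.1), it follows that $|d_k-y|\le Ce^{-\kappa t_k/4}$.

Let $e_k(t)$ be the distance from $\theta_k(t)$ to the $\theta$-coordinate of $\phi_{t-t_k}(y)\in N$. Then $|\dot e_k|\le\ell(e_k+\zeta_k)$ almost everywhere. Gronwall's inequality, applied backward from time $t_k$, gives
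$$e_k(t)\le Ce^{(\ell-\kappa/4)t_k}+\ell\int_t^{t_k}e^{\ell(s-t)}e^{-\kappa s/2}\,ds\le Ce^{-\ell t_k}+e^{-\kappa t/2}.$$

Along a subsequence, $\phi_{-t_k}(y)$ converges to a point $w\in X\cup\Gamma$. Letting $k\to\infty$ yields
$$d(\phi_t(x),\phi_t(w))\le C'e^{-\kappa t/2}\qquad(t\ge0).$$
Since $w\in W^s(X)$, we obtain $x\in W^s(X)$.

**Step 5: verification.** By (5.1) and Step 4,
$$\partial B\subset\{O\}\cup W^s(Y)\cup W^s(X),$$
and $O$, $Y$ and $X$ all lie in $\partial B$. This gives Assumptions 4.1 and 4.3, with exactly three critical elements.

An orbit of $W^u(X)$ that met $K$ would pass through $D$. The $\alpha$-limit set of a point of $D$ is either $\{O\}$ or $X\cup\Gamma$, so this cannot happen. Hence $W^u(X)$ misses both $B$ and $W^s(Y)$.

We check the other cases of Assumption 4.2.

- The manifold $W^u(O)$ is open, and $W^s(O)=\{O\}$ meets no other unstable manifold.
- The manifold $W^u(Y)$ lies in $T$, which $W^s(X)$ avoids. It meets $W^s(Y)$ only at $Y$, because all other orbits of $W^s(Y)$ leave $T$ in backward time.
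- A homoclinic orbit of $X$ avoids $T$, so it lies in $N$ and projects into $P$. It is chain recurrent and therefore belongs to $H$. Since $H$ is a hyperbolic set for the ambient flow, the intersection is transverse.

Finally, $W^s_{\rm loc}(X)$ is transverse to $N$. It contains points outside $T$ with $\zeta<0$, and these points are not in $\overline B$. Thus $W^s(X)\not\subset\partial B$.

To obtain a polynomial example, approximate $(x,p)\mapsto V_p(x)$ in $C^3$ by a polynomial on the product of the ball and the square. ∎

## 7. Proofs of Theorem 4.6 and Corollary 4.7

The first lemma is known [1, 3]. Its short proof is included because both parts are used repeatedly.

**Lemma 7.1.** *Let $X\subset\partial B$ be a hyperbolic critical element.*

1. *$W^u(X)\setminus X$ meets $\overline B$.*
2. *If $W^u(X)$ meets $B$, then $W^s(X)\subset\partial B$.*

*Proof.* Let $U$ be an isolating neighborhood of $X$. Take points of $B$ converging to a point of $X$. Their first exit times from $U$ tend to infinity. Any limit of their exit points lies in $\overline B\cap\partial U$ and has its backward orbit in $U$, so it belongs to $W^u(X)\setminus X$.

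For the second part, apply the Inclination Lemma with $\Delta$ an arbitrary open neighborhood of a point of $W^s(X)$ and with $\Delta'=B$. ∎

*Proof of Theorem 4.6.* Condition 2 implies condition 1 by Lemma 7.1 and Assumption 4.3.

Suppose condition 2 fails, so that $W^u(X_1)\cap B=\emptyset$ for some $X_1\subset\partial B$. By Lemma 7.1, the set $W^u(X_1)\setminus X_1$ meets $\partial B$. Assumption 4.3 then gives $X_2\subset\partial B$ with $X_1\to X_2$. We have $W^u(X_2)\cap B=\emptyset$, since otherwise the Inclination Lemma, with $\Delta=W^u(X_1)$ and $\Delta'=B$, would show that $W^u(X_1)$ meets $B$. Repeating the argument produces an infinite sequence. Thus 3 implies 2.

It remains to show that 1 implies 3. Suppose (4.1) holds and $X_1\to X_2\to\cdots$, with connecting orbits $\gamma_j$. We construct a boundary orbit that follows all these connections and so cannot converge. More precisely, we find nested compact balls $F_1\supset F_2\supset\cdots$ such that

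- the interior of $F_j$ meets $W^s(X_j)$;
- for every $x\in F_{j+1}$, the half-orbit $\{\phi_t(x):t\ge j\}$ passes within $1/j$ of each point of the compact set $\overline{\gamma_j}$.

Let $F_1$ be a ball centered on $X_1$. Given $F_j$, choose $q\in\gamma_j$ and $T$ so that $\phi_{[-T,T]}(q)$ is $1/(2j)$-dense in $\overline{\gamma_j}$. By Assumption 4.2, the Inclination Lemma applies with $\Delta=\operatorname{int}F_j$ and $\Delta'=W^s(X_{j+1})$. It gives $x\in\operatorname{int}F_j\cap W^s(X_{j+1})$ and $t\ge j+T$ with $\phi_t(x)$ as close to $q$ as we wish. A sufficiently small ball about $x$ serves as $F_{j+1}$.

By (4.1), each $F_j$ meets $\partial B$. Hence there is a point $x_\infty\in\partial B\cap\bigcap_jF_j$. Its forward orbit converges to a critical element $X$. For large $j$, the complete orbit $\gamma_j$ must then lie in an isolating neighborhood of $X$, which is impossible. ∎

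*Proof of Corollary 4.7.* Theorem 4.4 covers $n\ge3$. Let $n\le2$, and suppose $X\to X'$ with $X'\subset\partial B$. Then $X'$ is neither attracting nor repelling, so $n=2$ and $X'$ is a saddle point. An infinite sequence would therefore contain a connection between planar saddles, and such a connection is never transverse. Now apply Theorem 4.6. ∎

## 8. Proofs of Theorems 4.8 and 4.9 and Corollary 4.10

In this section $\overline B$ is compact. Lemma 8.1 produces points that fail to recover after a perturbation, and Lemma 8.2 produces points that do recover.

**Lemma 8.1.** *Let $H\subset\partial B$ be a hyperbolic set. There is $\delta>0$ such that the following hold whenever the forward orbit of $x$ eventually stays within $\delta$ of $H$.*

1. *$x\in\overline{W^s(H)}$.*
2. *Each neighborhood of $x$ contains a point outside $B(V')$ for all $V'$ sufficiently close to $V$.*

*Proof.* After flowing forward, we may assume that the whole forward orbit stays within $\delta$ of $H$. If it stays near an equilibrium point of $H$, both claims follow from the stable manifold theorem.

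Otherwise, place cross sections of fixed size through the points $\phi_j(x)$, $j\ge0$. For small $\delta$, the Poincaré maps between consecutive sections form a uniformly hyperbolic sequence, and the graph transform applies to them [14, Section 6.2]. Fix a small radius $\eta$ and take $\delta\ll\eta$. Let $\Delta$ be a disk of radius $\eta$ in the first section, centered at $x$ and tangent to the unstable cone field.

For each $j$, a subdisk of $\Delta$ containing $x$, with diameter exponentially small in $j$, is carried onto an unstable disk of radius $\eta$ centered at $\phi_j(x)$. That disk meets the local weak stable manifold of a point of $H$ within $\delta$ of $\phi_j(x)$. Letting $j\to\infty$ proves the first claim.

The Poincaré maps of $V'$ between the same sections are $C^1$-close to those of $V$, uniformly in $j$. The graph transform for these maps gives a point of $\Delta$ whose forward $V'$-orbit stays close to the orbit of $x$, at a distance that tends to zero as $V'\to V$. This orbit remains near $H$, so it does not converge to the SEP. ∎

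**Lemma 8.2.** *Suppose Assumption 4.1 holds and $x\in W^s(\Lambda)\setminus\overline B$. For every neighborhood $U$ of $x$, there are vector fields $V'$ arbitrarily close to $V$ such that $B(V')$ meets $U$.*

*Proof.* Shrink $U$ so that its closure misses $\overline B$. We first find a point $z\in\partial B$, lying on no critical element, that is approached arbitrarily closely by forward orbits from $U$.

If $\omega(x)$ contains no critical element, take any $z\in\omega(x)$. If it properly contains a critical element $X$, the Butler–McGehee lemma gives $z\in\omega(x)\cap W^u(X)\setminus X$. If $\omega(x)=X$, Lemma 7.1 gives $z\in\overline B\cap W^u(X)\setminus X$. In this last case $z\notin B$, because $W^s(X)\not\subset\partial B$, and the Inclination Lemma provides the required orbits from $U$.

Let $U_0\subset B$ be a small compact forward invariant neighborhood of $X^s$. For small $\delta$, the tube of the Connecting Lemma at $z$ misses both $U$ and $U_0$, since the orbit of $z$ lies in $\partial B$. The $(\delta/\rho)$-ball about $z$ is met by a forward orbit from $U$. It also contains a point of $B$, so it is met by a backward orbit from $U_0$. The Connecting Lemma yields a $V'$-orbit from $U$ to $U_0$. As $V'=V$ on $U_0$, this orbit converges to $X^s$. ∎

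*Proof of Theorem 4.8.* Assume condition 1, and suppose that $\overline B$ is not a repeller. Then there are points $x_k\notin\overline B$ whose forward orbits stay within $1/k$ of $\overline B$. The sets $\omega(x_k)$ miss $B$. Along a subsequence they converge to a chain transitive subset of $\partial B$, and hence to a subset of $\Lambda$. For large $k$, Lemma 8.1 gives $x_k\in\overline{W^s(\Lambda)}=\partial B$, a contradiction. Thus 1 implies 2.

Assume condition 2 and let $\epsilon>0$. The set $B(V')$ consists of the backward orbits of a small neighborhood of $X^s$. For $V'$ near $V$, it therefore lies within $\epsilon$ of $\overline B$. It also contains the compact set $\{x\in B:d(x,\partial B)\ge\epsilon\}$. Hence $\partial B(V')$ lies within $\epsilon$ of $\partial B$.

For the reverse estimate, cover $\partial B$ by finitely many $\epsilon$-balls centered on it. For $V'$ near $V$, each ball contains a point of $B(V')$. By Lemma 8.1 it also contains a point outside $B(V')$. Each ball therefore meets $\partial B(V')$. Thus 2 implies 3.

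Finally, suppose condition 1 fails. Then there is $x\in W^s(\Lambda)\setminus\overline B$. Let $U$ be a ball about $x$ at positive distance from $\overline B$. By Lemmas 8.1 and 8.2, there are $V'$ arbitrarily close to $V$ for which $U$ meets both $B(V')$ and its complement. Then $\partial B(V')$ meets $U$, so condition 3 fails. ∎

The next lemma extends a familiar consequence of the no-cycle condition [12] to the case where the number of critical elements is not known to be finite.

**Lemma 8.3.** *Suppose Assumptions 4.1 and 4.3 hold, and there is no cycle $X_1\to\cdots\to X_k\to X_1$, $k\ge1$, of critical elements in $\partial B$. Then $\Lambda$ is a finite union of critical elements.*

*Proof.* Call a chain transitive subset of $\partial B$ *nontrivial* if it is not a critical element. Since critical elements in $\partial B$ have isolating neighborhoods, there are at most countably many of them. For the same reason, a Hausdorff limit of nontrivial sets, or of pairwise distinct critical elements, is nontrivial. It therefore suffices to show that no nontrivial set exists.

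Suppose one does. The intersection of a nested family of nontrivial sets is the Hausdorff limit of a sequence of them. Zorn's lemma then gives a minimal nontrivial set $Q$.

We claim that $Q$ contains only finitely many critical elements. Otherwise a sequence of distinct ones converges to a nontrivial subset of $Q$, which must be $Q$ itself. By Assumption 4.3, $Q$ is covered by countably many compact sets $\phi_{-j}(W^s_{\rm loc}(X))$. By Baire's theorem, one of these contains a nonempty relatively open subset of $Q$. Infinitely many distinct critical elements then meet a single stable manifold $W^s(X)$. This is impossible, and the claim follows.

By Assumption 4.3, $Q$ contains at least one critical element. For each critical element $X\subset Q$, the Butler–McGehee lemma gives a point of $Q$ in $W^u(X)\setminus X$. Hence $X\to X'$ for some $X'\subset Q$. Finiteness now produces a cycle, contrary to the hypothesis. ∎

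*Proof of Theorem 4.9.* A homoclinic orbit gives an infinite sequence $X\to X\to\cdots$. Thus 1 implies 2 by Theorem 4.6.

Assume condition 2. By Assumption 4.2 and the Inclination Lemma, the relation $\to$ is transitive among the critical elements of $\partial B$. A cycle would therefore give one of them a transverse homoclinic orbit. This is excluded for periodic orbits by hypothesis. It is excluded for equilibrium points because their stable and unstable manifolds have complementary dimensions.

Lemma 8.3 now shows that $\Lambda$ is a finite union of critical elements. As there are no cycles, there is no infinite sequence, and (4.1) follows from Theorem 4.6. Since $\Lambda$ is hyperbolic and (4.1) says that $\partial B=W^s(\Lambda)$, Theorem 4.8 shows that $\overline B$ is a repeller and $\partial B$ is continuous. Thus 2 implies 1 and 3, as well as the final assertion.

If condition 1 fails, there are a critical element $X\subset\partial B$ and a point $x\in W^s(X)\setminus\overline B$. Apply Lemma 8.1 with $H=X$, together with Lemma 8.2. As in the last paragraph of the proof of Theorem 4.8, $\partial B$ is discontinuous. Thus 3 implies 1. ∎

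*Proof of Corollary 4.10.* The pairs consisting of a vector field and one of its hyperbolic SEPs are covered by countably many continuations over open sets of vector fields. On each such open set, $\overline{B(V')}$ is lower semicontinuous and $M\setminus B(V')$ is upper semicontinuous. A semicontinuous map into the compact subsets of $M$ is continuous on a residual set [21]. Hence, for generic $V$, both maps are continuous at $V$ for every SEP. By the Kupka–Smale theorem we may also assume that all critical elements of $V$ are hyperbolic.

The proof that 2 implies 3 in Theorem 4.8 used only these two continuity properties, so $\partial B$ is continuous at $V$. If there were a point $x\in W^s(\Lambda)\setminus\overline B$, Lemma 8.2 would contradict the continuity of $\overline{B(V')}$. Hence $W^s(\Lambda)=\partial B$. ∎

## 9. Conclusion

The hypotheses of Chiang, Hirsch and Wu imply the decomposition of the RoA boundary only in dimensions one and two. In higher dimensions, a periodic orbit can lie in the boundary while almost all of its stable manifold lies outside. For a bounded RoA satisfying those hypotheses, this failure of decomposition occurs exactly when some periodic orbit in the boundary has a homoclinic orbit, and exactly when the boundary is discontinuous under perturbation. The strengthening of the hypotheses in [3] was therefore not merely a convenience of the proof, and Theorem 4.9 gives the weakest condition that can replace it in the bounded case.

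Two questions are left open. The first is whether a polynomial or real analytic counterexample exists in dimension three. The second is how to extend Theorems 4.8 and 4.9 to unbounded regions of attraction, where conditions at infinity will be needed.
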